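\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Infhat}{\widehat{\Pi}}
\newcommand{\FH}{\mathrm{F}^\star_{\mathrm{H}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\HI}{\mathrm{HI}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Hscr}{\mathcal{H}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Sscr}{\mathcal{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
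\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\title{A Torelli theorem for infinitesimal cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that Hodge-filtered infinitesimal cohomology, with its multiplication, is a complete
invariant of canonically polarized varieties of every dimension. In characteristic $p$ the
reconstruction is functorial and works in families, so it gives both a global and an infinitesimal
Torelli theorem. In characteristic zero the variety is determined by the cohomology of any arithmetic
model. Varieties of general type are determined up to birational equivalence. The proof finds the
canonical ring among the non-nilpotent classes of the associated graded algebra.
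\end{abstract}

\section{Introduction}\label{sec:intro}

The Gauss--Manin connection identifies the cohomology of nearby fibers of a smooth projective
family, and the Hodge filtration moves inside the resulting fixed object. The Torelli problem asks
whether the position of the filtration determines the fiber. For de Rham cohomology the answer is yes
for curves, abelian varieties, and K3 surfaces. It is no for varieties of general type. Todorov's
surfaces~\cite{todorov} are counterexamples, and surfaces with $p_g=0$ can have moduli although they
have no periods at all.

In~\cite{antieau2}, Antieau constructs a Gauss--Manin connection, with Griffiths transversality, on
Hodge-filtered infinitesimal cohomology $\FH\Infhat_{X/k}$. For $X$ smooth over $k$, the graded pieces
of this theory are
$$\gr^i_\Hh\Infhat_{X/k}\simeq\RG\bigl(X,\LSym^i(\Omega^1_{X/k}[-1])\bigr).$$
In characteristic zero it is de Rham cohomology. In characteristic $p$ it looks much weaker. By
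Ogus~\cite{ogus} and~\cite[Thm.~1.3]{antieau2}, the unfiltered object over a perfect field retains only
the part of $\RG(X,\Oscr)$ on which Frobenius is invertible.

The purpose of this paper is to show that the filtered theory is nevertheless strong enough to
determine the variety. Call a $k$-scheme \emph{canonically polarized} if it is smooth and projective
of constant positive relative dimension, its fibers are geometrically connected, and $\omega_{X/k}$ is
ample.

\begin{theorem}[Theorem~\ref{thm:torelli}]\label{thm:main}
Let $k$ be a noetherian $\bF_p$-algebra and let $X$ and $Y$ be canonically polarized $k$-schemes.
Every equivalence $\FH\Infhat_{Y/k}\simeq\FH\Infhat_{X/k}$ of filtered $\bE_\infty$-$k$-algebras
determines an isomorphism $X\cong Y$ over $k$. This assignment is compatible with composition and with
noetherian base change, and it sends $f^*$ to $f$ for every isomorphism $f$.
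\end{theorem}

There is no condition on $p$, on the dimension, or on the Hodge numbers, and $X$ need not lift to
characteristic zero. Since $k$ may be artinian, the theorem includes the statement that the
infinitesimal period map is injective on deformations (Corollary~\ref{cor:local}). Using all primes at
once, we obtain a result in characteristic zero.

\begin{theorem}[Theorem~\ref{thm:mixed}]
Two canonically polarized complex varieties are isomorphic if and only if they have canonically
polarized models $X$ and $Y$ over a finitely generated subring $k\subseteq\bC$ such that
$\FH\Infhat_{X/k}\simeq\FH\Infhat_{Y/k}$ as filtered $\bE_\infty$-$k$-algebras.
\end{theorem}

Over a field, much less structure is needed. Let
$$\HI(X/k)=\bigoplus_{i,n}\Hh^n\bigl(\gr^i_\Hh\Infhat_{X/k}\bigr)$$
be the first page of the Hodge--infinitesimal spectral sequence. We call it the
\emph{Hodge--infinitesimal ring}.

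\begin{theorem}[Theorem~\ref{thm:birational}]
Let $X$ and $Y$ be smooth projective geometrically connected varieties of general type over a field
$k$ of characteristic $p$. If $\HI(X/k)$ and $\HI(Y/k)$ are isomorphic as ungraded $k$-algebras, then
$X$ and $Y$ are birational over $k$.
\end{theorem}

Some positivity is necessary: the Hodge--infinitesimal ring of an abelian variety depends only on
its dimension. Over a ring of integers one can still say something about such varieties, even after
forgetting the filtration.

\begin{theorem}[Theorem~\ref{thm:unfiltered}]
Let $X$ be smooth and projective over $k=\Oscr_K[1/N]$, where $K$ is a number field, and suppose that
its fibers are geometrically connected. The derived commutative $k$-algebra $\Infhat_{X/k}$ determines
the isogeny class of the Albanese variety of $X_K$. It also determines the irreducible constituents
with infinite image of the Galois representation $\Hh^2(X_{\overline K},\overline{\bQ}_\ell(1))$.
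\end{theorem}

The mechanism behind Theorem~\ref{thm:main} is easiest to see for a curve. There,
$\LSym^i(\omega[-1])\simeq\omega^i\otimes\LSym^i(\bF_p[-1])$, and $\LSym(\bF_p[-1])$ computes the
cohomology of the additive group. The extension of $\bG_a$ by $\bG_a$ given by Witt vectors of length
$2$ defines a non-nilpotent class $x$ of weight $p$. So $\HI(X/k)$ contains
$\bigoplus_j\Hh^0(X,\omega^{pj})x^j$, which is a Veronese subring of the canonical ring.

In higher dimensions the cohomology sheaves involve Frobenius pullbacks of $\Omega^1$, and these need
not have any sections. We combine $d=\dim X$ different Frobenius pullbacks into a determinant which
transforms like a power of $\omega$, and we lift a power of this determinant to the derived category.
Inverting the resulting classes exhibits an open part of the spectrum of $\HI(X/k)$ as the complement
of a subset of codimension $2$ in a vector bundle of infinite rank over $X$. This open set is intrinsic
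up to codimension $2$, and the pluricanonical forms on $X$ are its pluri-$d$-forms of weight zero.

Several ingredients are borrowed. The cohomology of vector groups is taken from~\cite{cpsk,jantzen}.
The description of a cohomology ring up to nilpotents and $p$th roots in Section~\ref{sec:nil} follows
Quillen~\cite{quillen}; compare Suslin--Friedlander--Bendel~\cite{sfb}. Our determinant is a variant of
Moore's~\cite{moore}, and Lemma~\ref{lem:cancel} is a cancellation argument in the style of
Iitaka--Fujita~\cite{iitaka-fujita}. Section~\ref{sec:unfiltered} applies a trace argument of Serre,
Katz, and Ogus; see~\cite{ogus-hodge}.

The closest earlier uses of derived commutative structures in characteristic $p$ are those of
Petrov~\cite{petrov}, who studies the de Rham complex through $\LSym^p(\Omega^1[-1])$, and of
Mondal--Reinecke~\cite{mondal-reinecke}, who recover Artin--Mazur formal groups from $\RG(X,\Oscr)$.
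Bondal--Orlov~\cite{bondal-orlov} reconstruct a canonically polarized variety from its derived
category. Chi--Yau~\cite{chi-yau} approach birational classification through normed spaces of
pluricanonical forms. We do not know of an earlier Torelli theorem for all canonically polarized
varieties whose input is a Hodge-filtered cohomology theory.

These results have limits. The invariant has infinitely many nonzero graded pieces, and the proof
depends on this. We prove no Torelli theorem for Fano varieties, and over $\bZ_p$ our method recovers
only the special fiber. The deeper arithmetic problems about the Gauss--Manin connection, such as the
$p$-curvature conjecture for its summands, are not resolved here.

\paragraph{Outline.} Section~\ref{sec:ring} describes the Hodge--infinitesimal ring locally, and
Section~\ref{sec:nil} describes it globally up to nilpotents and $p$th roots. The key classes are
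constructed in Section~\ref{sec:moore}. We prove the birational theorem in
Section~\ref{sec:birational} and the theorem for families in Section~\ref{sec:families}.
Sections~\ref{sec:mixed} and~\ref{sec:unfiltered} treat mixed characteristic.

\paragraph{Notation.} We use the conventions of~\cite{antieau1,antieau2} and extend $\FH\Infhat$ to
schemes by Zariski descent. In Sections~\ref{sec:ring}--\ref{sec:families}, $k$ is a noetherian
$\bF_p$-algebra and $X$ is a smooth projective $k$-scheme of relative dimension $d\geq1$ with
geometrically connected fibers. The scheme $Y$ satisfies the same assumptions, possibly with a
different dimension. Differentials are taken relative to $k$, and $F$ is the absolute Frobenius. The
locus where a section $s$ of a line bundle is invertible is $X_s$.

\section{The Hodge--infinitesimal ring}\label{sec:ring}

The only property of infinitesimal cohomology that the Torelli theorems use is the description of its
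associated graded algebra: for a smooth $k$-algebra $R$, it is the free graded derived commutative
$R$-algebra on $\Omega^1_R[-1]$, placed in weight $1$~\cite{antieau1,antieau2}. This algebra has a
standard explicit model; see~\cite{toen,raksit}.

\begin{construction}\label{const:cochains}
View the tangent bundle $\Spec_X\Sym(\Omega^1_X)$ as a group scheme over $X$, and let $\Cscr_X$ be its
complex of cochains with trivial coefficients. Thus
$\Cscr_X^n=\Sym((\Omega^1_X)^{\oplus n})$. The cup product makes $\Cscr_X$ a sheaf of dg algebras. It
has a second grading by polynomial degree, which we call the \emph{weight}, and its weight $i$ part
represents $\LSym^i(\Omega^1_X[-1])$. Hence
$$\gr^*_\Hh\Infhat_{X/k}\simeq\RG(X,\Cscr_X)\qquad\text{and}\qquad\HI(X/k)=\Hh^*(X,\Cscr_X).$$
This ring is graded-commutative for the cohomological degree. The terms of $\Cscr_X$ are flat over
$k$, so $\RG(X,\Cscr_X)$ commutes with derived base change in $k$.
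\end{construction}

Let $\Hscr_X$ be the sheaf of cohomology algebras of $\Cscr_X$. Put
$w(a,b)=((a+b)^p-a^p-b^p)/p\in\bZ[a,b]$. A local section $v$ of $\Omega^1_X$ gives $1$-cocycles
$v^{p^r}$ for $r\geq0$ and $2$-cocycles $w(v\otimes1,1\otimes v)^{p^{r-1}}$ for $r\geq1$. Both have
weight $p^r$, and replacing $v$ by $cv$ multiplies them by $c^{p^r}$. The first is additive in $v$. The
second is additive up to a coboundary, because
$$w(a+a',b+b')-w(a,b)-w(a',b')=w(a+b,a'+b')-w(a,a')-w(b,b').$$
So they define $\Oscr_X$-linear maps from $F^{r*}\Omega^1_X$ to $\Hscr^1_X$ and to $\Hscr^2_X$.

\begin{lemma}\label{lem:local}
These maps induce isomorphisms of sheaves of algebras
$$\Hscr_X\cong\begin{cases}
\Lambda\bigl(\bigoplus_{r\geq0}F^{r*}\Omega^1_X\bigr)\otimes
\Sym\bigl(\bigoplus_{r\geq1}F^{r*}\Omega^1_X\bigr)&\text{if $p$ is odd,}\\[2pt]
\Sym\bigl(\bigoplus_{r\geq0}F^{r*}\Omega^1_X\bigr)&\text{if $p=2$.}
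\end{cases}$$
For odd $p$ the exterior generators have degree $1$ and the polynomial generators have degree $2$. For
$p=2$ the generators have degree $1$.
\end{lemma}

\begin{proof}
The assertion is local. A basis of $\Omega^1_X$ identifies $\Cscr_X$ with the tensor product over
$\bF_p$ of $\Oscr_X$ and the cochain algebra of $\bG_a^d$. For that algebra, the assertion is the
computation of $\Hh^*(\bG_a^d,\bF_p)$ in~\cite[I.4.27]{jantzen}.
\end{proof}

\begin{construction}
Let $\Sscr_X\subseteq\Hscr_X$ be the symmetric algebra in Lemma~\ref{lem:local}, and let
$$\pi_X\colon E_X=\Spec_X\Sscr_X\rightarrow X.$$
This is the limit of the vector bundles $E_{X,n}$ of finite rank obtained by keeping the generators
with $r\leq n$. The weight grading gives an action of $\bG_m$ on $E_X$ in which every fiber coordinate
has positive weight.

For a graded-commutative $\bF_p$-algebra $A$, let $\overline A$ be the quotient by the ideal generated
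by the elements of odd degree if $p$ is odd, and let $\overline A=A$ if $p=2$. This is a commutative
ring, and $\overline{\Hscr}_X=\Sscr_X$. Passing to cohomology sheaves gives a ring homomorphism
$$\epsilon\colon\HI(X/k)\rightarrow\Gamma(X,\Hscr_X)\rightarrow\Gamma(X,\Sscr_X).$$
It induces a $\bG_m$-equivariant morphism $E_X\rightarrow Z_X$, where
$Z_X=\Spec\overline{\HI(X/k)}$.
\end{construction}

\begin{example}
If $X$ is an abelian variety over a field $k$, then $\Omega^1_X$ is trivial and
$\HI(X/k)\cong\Lambda(k^d)\otimes\Hh^*(\bG_a^d,k)$. This ring sees nothing of $X$ except $d$.
\end{example}

\section{Nilpotence}\label{sec:nil}

Sections of $\Sscr_X$ need not come from cohomology classes, but suitable powers of them do. It is
important for us to allow a twist by a line bundle.

\begin{lemma}\label{lem:lift}
Let $L$ be a line bundle on $X$ and let $\delta\in\Gamma(X,\Sscr_X\otimes L)$ be homogeneous for both
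degree and weight. Set $q=p^d$. Then $\delta^q$ is the image of a bihomogeneous class under
$$\Hh^*(X,\Cscr_X\otimes L^q)\rightarrow\Gamma(X,\Hscr_X\otimes L^q).$$
\end{lemma}

\begin{proof}
The sheaf of dg algebras $\bigoplus_{j\geq0}\Cscr_X\otimes L^j$ has a multiplicative hypercohomology
spectral sequence
\begin{equation}\label{eq:ss}
\mathrm{E}_2^{s,t}=\bigoplus_j\Hh^s(X,\Hscr_X^t\otimes L^j)\Rightarrow
\bigoplus_j\Hh^{s+t}(X,\Cscr_X\otimes L^j).
\end{equation}
Its differentials preserve the weight and the index $j$. Its pages are graded-commutative, and they
vanish for $s>d$. The element $\delta$ lies in the column $s=0$, and it has even degree if $p$ is odd.
If a power $y$ of $\delta$ survives to $\mathrm{E}_r$, then
$\mathrm{d}_r(y^p)=py^{p-1}\mathrm{d}_r(y)=0$, so $y^p$ survives to $\mathrm{E}_{r+1}$. Since
$\mathrm{d}_r=0$ for $r>d$, the element $\delta^q$ is a permanent cycle.
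\end{proof}

\begin{proposition}\label{prop:fiso}
Every element of the kernel of $\epsilon$ is nilpotent. For every $b\in\Gamma(X,\Sscr_X)$, the power
$b^{p^d}$ lies in the image of $\epsilon$.
\end{proposition}

\begin{proof}
Suppose that $\epsilon(y)=0$. Locally on $X$, the image of $y$ in $\Hscr_X$ lies in an ideal generated
by finitely many exterior generators. Since $X$ is quasi-compact, some power $y^m$ maps to zero in
$\Gamma(X,\Hscr_X)$. This power has positive filtration in~\eqref{eq:ss}, so $y^{m(d+1)}=0$. For the
second assertion, apply Lemma~\ref{lem:lift} with $L=\Oscr_X$ to the bihomogeneous components of $b$.
\end{proof}

If $k$ is a field, then $E_X$ is integral and normal, so $\Gamma(X,\Sscr_X)$ is an integrally closed
domain. The kernel of $\epsilon$ is then exactly the set of nilpotent elements. We denote the quotient
domain by $\HI(X/k)_{\mathrm{red}}$.

\section{Moore classes}\label{sec:moore}

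\begin{construction}[Moore determinants]
Let $e_1,\ldots,e_d$ be a local basis of $\Omega^1_X$. For $r\geq1$, let $x_{r,1},\ldots,x_{r,d}$ be
the induced basis of $F^{r*}\Omega^1_X\subseteq\Sscr_X$. Define
$$\Delta_0=\det\bigl(x_{r,i}^{p^{2d-r}}\bigr)_{1\leq r\leq d,\ 1\leq i\leq d},\qquad
\Delta_1=\det\bigl(x_{r,i}^{p^{2d-r}}\bigr)_{d<r\leq 2d,\ 1\leq i\leq d}.$$
These elements are bihomogeneous. If $e'_i=\sum_jg_{ij}e_j$, then
$x'_{r,i}=\sum_jg_{ij}^{p^r}x_{r,j}$. So every row of either matrix transforms by the same matrix
$(g_{ij}^{p^{2d}})$, and $\Delta_a$ is multiplied by $\det(g)^{p^{2d}}$. It follows that
$(e_1\wedge\cdots\wedge e_d)^{\otimes p^{2d}}\mapsto\Delta_a$ is independent of the basis. We obtain
global sections
$$\Delta_0,\Delta_1\in\Gamma\bigl(X,\Sscr_X\otimes\omega_X^{-p^{2d}}\bigr).$$
Let $E_X^\circ\subseteq E_X$ be the open set where at least one of them is invertible. On each fiber
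of $\pi_X$ they are nonconstant polynomials in disjoint sets of variables. Therefore the complement of
$E^\circ_X$ has codimension $2$ in each fiber.
\end{construction}

Put $N=p^{3d}$. By Lemma~\ref{lem:lift}, we can choose bihomogeneous classes
$\mu_a\in\Hh^*(X,\Cscr_X\otimes\omega_X^{-N})$ lifting $\Delta_a^{p^d}$ for $a=0,1$. They have even
degree.

\begin{definition}
A \emph{Moore class} is an element $\alpha=s\mu_a^j\in\HI(X/k)$, where $j\geq1$ and
$s\in\Gamma(X,\omega_X^{Nj})$ is a section such that $X_s$ is affine.
\end{definition}

The section $s$ is not raised to a $p$th power in this definition. This is why we will recover $X$
itself and not only its perfection.

\begin{proposition}[Localization]\label{prop:localization}
If $\alpha=s\mu_a^j$ is a Moore class, then restriction to $X_s$ gives an isomorphism
$$\HI(X/k)[\alpha^{-1}]\cong\Gamma(X_s,\Hscr_X)[\alpha^{-1}].$$
Consequently, $E_X\rightarrow Z_X$ is an isomorphism over the principal open set
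$D(\alpha)\subseteq Z_X$.
\end{proposition}

\begin{proof}
We show that
$$\Hh^*(U,\Cscr_X)[\alpha^{-1}]\rightarrow\Hh^*(U\cap X_s,\Cscr_X)[\alpha^{-1}]$$
is an isomorphism for every open $U\subseteq X$. Suppose first that $U$ is affine and $\omega_X$ is
trivial on $U$. Then $s$ is a function, and before inverting $\alpha$ the map is
$\Gamma(U,\Hscr_X)\rightarrow\Gamma(U,\Hscr_X)[s^{-1}]$. Since $s$ divides $\alpha$ in
$\Gamma(U,\Hscr_X)$, inverting $\alpha$ makes this map an isomorphism.

Affine opens of this kind are closed under intersection. Mayer--Vietoris sequences are exact
sequences of $\HI(X/k)$-modules, and inverting the central element $\alpha$ is exact. So the claim
follows by induction on the number of such affine opens needed to cover $U$. Taking $U=X$ proves the
first assertion, because $X_s$ is affine.

The operation $A\mapsto\overline A$ commutes with inverting an element of even degree. Hence
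$\overline{\HI(X/k)}[\alpha^{-1}]\cong\Gamma(X_s,\Sscr_X)[\epsilon(\alpha)^{-1}]$. The right side is the
coordinate ring of the locus in $E_X$ where $\epsilon(\alpha)=s\Delta_a^{jp^d}$ is invertible.
\end{proof}

\section{The birational Torelli theorem}\label{sec:birational}

In this section, $k$ is a field. Suppose that $X$ is of general type, which means that $\omega_X$ is
big. By Kodaira's lemma, some power of $\omega_X$ is the tensor product of a very ample line bundle and
an effective one. So there is a pluricanonical section $s$ with $X_s$ affine and nonempty. Every
function on $X_s$ has the form $s'/s^m$, and therefore the ratios of pluricanonical sections generate
$k(X)$.

\begin{proposition}\label{prop:field}
If $X$ is of general type, then the fraction field of $\HI(X/k)_{\mathrm{red}}$ is the function field
of $E_X$. In particular, it is a purely transcendental extension of $k(X)$.
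\end{proposition}

\begin{proof}
A power of the section $s$ above gives a Moore class $\alpha$ with $\epsilon(\alpha)\neq0$. Now apply
Proposition~\ref{prop:localization}.
\end{proof}

A variety of general type can be unirational in characteristic $p$, so the next lemma needs some
attention to separability.

\begin{lemma}[Cancellation]\label{lem:cancel}
Suppose that $X$ and $Y$ are of general type. Let $K/k$ be a field which contains $k(X)$ and $k(Y)$ and
is purely transcendental over each of them. Then $k(X)=k(Y)$ as subfields of $K$.
\end{lemma}

\begin{proof}
Since $k(Y)$ is finitely generated, it lies in a subfield $k(X)(t_1,\ldots,t_n)$ of $K$, with the $t_i$
algebraically independent over $k(X)$. This subfield is separable over $k(Y)$, because $K$ is. We get a
dominant separable rational map $\phi\colon P\dashrightarrow Y$, where $P=X\times(\bP^1)^n$. It is
defined away from a subset of codimension at least $2$. With $e=\dim Y$, pullback therefore gives
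injections
$$\phi^*\colon\Gamma(Y,\omega_Y^m)\rightarrow\Gamma\bigl(P,(\Omega^e_P)^{\otimes m}\bigr)
=\Gamma\bigl(X,(\Omega^e_X)^{\otimes m}\bigr).$$
The equality holds because every other summand of $(\Omega^e_P)^{\otimes m}$ has negative degree on
one of the factors $\bP^1$.

Let $s$ and $s'$ be nonzero sections of $\omega_Y^m$. Then $\phi^*s'=(s'/s)\,\phi^*s$, and both
$\phi^*s$ and $\phi^*s'$ are nonzero tensors defined over $k(X)$. Comparing one nonzero coordinate
shows that $s'/s\in k(X)$. Thus $k(Y)\subseteq k(X)$. The other inclusion follows by symmetry.
\end{proof}

\begin{theorem}\label{thm:birational}
Suppose that $X$ and $Y$ are of general type. Every isomorphism $\HI(Y/k)\cong\HI(X/k)$ of $k$-algebras
induces a birational map $X\dashrightarrow Y$ over $k$. This map is an isomorphism if $X$ and $Y$ are
canonically polarized.
\end{theorem}

\begin{proof}
A ring isomorphism preserves nilpotent elements, so it identifies the fraction fields of the two
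reduced quotients. The first assertion follows from Proposition~\ref{prop:field} and
Lemma~\ref{lem:cancel}. A birational map of smooth projective varieties identifies their canonical
rings, which gives the second.
\end{proof}

\section{The Torelli theorem in families}\label{sec:families}

We return to a general noetherian $\bF_p$-algebra $k$. Function fields do not see infinitesimal
deformations, so we now have to control $E_X$ in codimension $1$.

\begin{definition}
A quasi-compact open set $W\subseteq E_X$ is the preimage of an open set $W_n\subseteq E_{X,n}$ for
some $n$. We say that $W$ is \emph{large} if it is stable under $\bG_m$ and the complement of $W_n$ has
codimension at least $2$ in every fiber of $E_{X,n}\rightarrow\Spec k$.
\end{definition}

This condition does not depend on $n$. The set $E_X^\circ$ is large, and so is the intersection of two
large open sets. Below, a subscript $0$ denotes the part of weight zero.

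\begin{lemma}\label{lem:hartogs}
Let $j\colon W\rightarrow E_X$ be the inclusion of a large open set. Then $j_*\Oscr_W=\Oscr_{E_X}$, and
for all $e,m\geq0$ pullback is an isomorphism
$$\Gamma\bigl(X,(\Omega^e_X)^{\otimes m}\bigr)\cong\Gamma\bigl(W,(\Omega^e_W)^{\otimes m}\bigr)_0.$$
\end{lemma}

\begin{proof}
The noetherian scheme $E_{X,n}$ is flat over $k$ with regular fibers. So its local rings at points
outside $W_n$ have depth at least $2$, and functions extend uniquely across the complement of $W_n$.
Flat base change along $E_X\rightarrow E_{X,n}$ gives $j_*\Oscr_W=\Oscr_{E_X}$.

Since $j$ is quasi-compact, $j_*$ commutes with direct sums. Hence $j_*j^*M=M$ for every locally free
sheaf $M$, of any rank, and we may assume that $W=E_X$. Locally on $X$, the module $\Omega^1_{E_X}$ has a
basis consisting of a basis of $\Omega^1_X$, in weight zero, and the forms $\mathrm{d}x_{r,i}$, in
positive weights. The algebra $\Sscr_X$ is nonnegatively weighted, with $\Oscr_X$ in weight zero. So
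the weight zero part of $\pi_{X*}(\Omega^e_{E_X})^{\otimes m}$ is $(\Omega^e_X)^{\otimes m}$.
\end{proof}

For the rest of this section, $X$ and $Y$ are canonically polarized. Then $X$ is covered by finitely
many affine open sets $X_s$ with $s\in\Gamma(X,\omega_X^{Nj})$. We use the Moore classes $s\mu_0^j$ and
$s\mu_1^j$ attached to such a cover. By Proposition~\ref{prop:localization}, the morphism
$E_X\rightarrow Z_X$ identifies $E_X^\circ$ with the open subscheme
$$U_X=\bigcup_\alpha D(\alpha)\subseteq Z_X,$$
where $\alpha$ runs over these finitely many classes.

\begin{definition}
A \emph{graded equivalence} is an isomorphism
$\psi\colon\gr^*_\Hh\Infhat_{Y/k}\rightarrow\gr^*_\Hh\Infhat_{X/k}$ of graded algebra objects in the
homotopy category of $k$-modules.
\end{definition}

An equivalence of filtered $\bE_\infty$-$k$-algebras induces a graded equivalence. Graded equivalences
can be base changed, by Construction~\ref{const:cochains}. A graded equivalence $\psi$ gives a
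$\bG_m$-equivariant isomorphism $Z_X\cong Z_Y$ over $k$. We use it to view $U_X$ and $U_Y$ as open
subschemes of a single scheme $Z$, and we put $W=U_X\cap U_Y$.

\begin{proposition}\label{prop:large}
The scheme $W$ is a large open subset of both $E_X$ and $E_Y$.
\end{proposition}

\begin{proof}
By symmetry it is enough to consider $E_X$. There, $W$ is the locus where at least one of the functions
$\epsilon(\alpha\cdot\psi(\beta))$ is invertible, with $\alpha$ and $\beta$ running over the chosen
Moore classes of $X$ and $Y$. These functions are homogeneous and finite in number, so $W$ is
quasi-compact and stable under $\bG_m$. Base change takes Moore classes to Moore classes, so the
formation of $W$ commutes with base change. We may therefore assume that $k$ is a field.

Let $R$ be the coordinate ring of $Z_{\mathrm{red}}$, let $K$ be its fraction field, and let $B$ be its
integral closure in $K$. By Proposition~\ref{prop:field}, we have
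$R\subseteq\Gamma(Y,\Sscr_Y)\subseteq K$. The middle ring is integrally closed, and it is integral over
$R$ by Proposition~\ref{prop:fiso}. So it equals $B$. Applying Lemma~\ref{lem:hartogs} to $E_Y^\circ$,
we find that
\begin{equation}\label{eq:functions}
\Gamma(U_Y,\Oscr)=B.
\end{equation}
The schemes $U_X$ and $U_Y$ are normal. Hence $\Spec B\rightarrow Z$ is an isomorphism over each of
them, and we view them as nonempty open subschemes of $\Spec B$.

Suppose that $W$ is not large in $E_X$. Then the complement of $W_n$ contains a prime divisor
$D\subseteq E_{X,n}$. Let $z$ be the generic point of the preimage of $D$ in $E_X$. The local ring at
$z$ is the localization of a polynomial ring over $\Oscr_{E_{X,n},D}$ at the prime ideal generated by a
uniformizer. So it is a discrete valuation ring. Since $E_X^\circ$ is large, $z$ lies in $U_X$, and this
local ring is $B_z$.

Since $z\notin W$, we have $z\notin U_Y$. Therefore $U_Y\times_{\Spec B}\Spec B_z=\Spec K$. But $U_Y$ is
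quasi-compact and separated, so~\eqref{eq:functions} and flat base change show that the ring of
functions on this fiber product is $B_z$. This is a contradiction.
\end{proof}

\begin{theorem}[Torelli]\label{thm:torelli}
Let $X$ and $Y$ be canonically polarized over a noetherian $\bF_p$-algebra $k$, and let $\psi$ be a
graded equivalence. There is a unique $k$-isomorphism $f_\psi\colon X\rightarrow Y$ such that
$f_\psi\circ\pi_X=\pi_Y$ on $W$. The assignment $\psi\mapsto f_\psi$ is compatible with composition and
with noetherian base change. If $\psi=f^*$ for an isomorphism $f$, then $f_\psi=f$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:large} and Lemma~\ref{lem:hartogs} give, for every $e$, isomorphisms of graded
$k$-algebras
$$\bigoplus_m\Gamma\bigl(X,(\Omega^e_X)^{\otimes m}\bigr)\cong
\bigoplus_m\Gamma\bigl(W,(\Omega^e_W)^{\otimes m}\bigr)_0\cong
\bigoplus_m\Gamma\bigl(Y,(\Omega^e_Y)^{\otimes m}\bigr).$$
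The relative dimension of $X$ is the largest $e$ for which the left side has a nonzero term with $m>0$,
and similarly for $Y$. So both have relative dimension $d$. For $e=d$ the outer terms are the canonical
rings. The canonical bundles are ample, so taking $\operatorname{Proj}$ gives an isomorphism
$f_\psi\colon X\rightarrow Y$.

For $m\gg0$, the global sections of weight zero of $(\Omega^d_W)^{\otimes m}$ generate the invertible
subsheaf $\pi_X^*\omega_X^m$, and they define the composite of $\pi_X$ with the $m$-canonical embedding
of $X$. The same is true for $Y$. Hence $f_\psi\circ\pi_X=\pi_Y$ on $W$. This equation determines
$f_\psi$, even if $W$ is replaced by a smaller large open set $W'$. Indeed, $Y$ is separated and
$\Oscr_X\rightarrow\pi_{X*}\Oscr_{W'}$ is injective by Lemma~\ref{lem:hartogs}.

The remaining assertions follow from uniqueness. For two composable graded equivalences, use the
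intersection of the three open sets $U$, which is large by Proposition~\ref{prop:large}. For base
change, the formation of $W$ and of its two projections commutes with extension of scalars. If
$\psi=f^*$, then the identification $Z_X\cong Z_Y$ is compatible with the isomorphism $E_X\cong E_Y$
induced by $f$, so $f\circ\pi_X=\pi_Y$ on $W$.
\end{proof}

We restate the artinian case in terms of periods. Let $k$ be an artinian local $\bF_p$-algebra with
residue field $\kappa$, and let $X_0$ be a canonically polarized $\kappa$-scheme. For every deformation
$X$ of $X_0$ over $k$, nilinvariance~\cite[Thm.~1.2]{antieau2} gives
$\Infhat_{X/k}\simeq\Infhat_{X_0/k}$. So each deformation puts a multiplicative filtration on one fixed
algebra, and this filtration reduces to $\FH\Infhat_{X_0/\kappa}$. We call this assignment the
\emph{infinitesimal period map}.

\begin{corollary}[Infinitesimal Torelli]\label{cor:local}
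Let $X$ and $Y$ be deformations of $X_0$ over $k$. Suppose that there is an equivalence
$\FH\Infhat_{Y/k}\simeq\FH\Infhat_{X/k}$ of filtered $\bE_\infty$-$k$-algebras which reduces to the
identity of $\FH\Infhat_{X_0/\kappa}$. Then $X$ and $Y$ are isomorphic as deformations.
\end{corollary}

\begin{proof}
The isomorphism given by Theorem~\ref{thm:torelli} reduces to $f_{\mathrm{id}}=\mathrm{id}_{X_0}$.
\end{proof}

\section{Mixed characteristic}\label{sec:mixed}

Over a field of characteristic zero, $\HI(X/k)$ is the Hodge cohomology ring. For a curve it depends
only on the genus. So in characteristic zero we have to use an integral model.

\begin{theorem}\label{thm:mixed}
Let $k$ be a finitely generated $\bZ$-algebra. Let $X$ and $Y$ be smooth projective $k$-schemes of
constant positive relative dimension with geometrically connected fibers, and suppose that there is a
graded equivalence $\gr^*_\Hh\Infhat_{Y/k}\simeq\gr^*_\Hh\Infhat_{X/k}$.
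\begin{enumerate}
\item[{\em (a)}] If $X$ and $Y$ are canonically polarized, then $X_L\cong Y_L$ for every algebraically
closed field $L$ over $k$.
\item[{\em (b)}] If $k$ is a domain and the generic fibers are of general type, then the geometric
generic fibers are birational.
\end{enumerate}
\end{theorem}

\begin{proof}
The residue field $\kappa$ at a closed point of $\Spec k$ is finite, and base change gives
$\HI(X_\kappa/\kappa)\cong\HI(Y_\kappa/\kappa)$. We also use the following consequence of Chevalley's
theorem: since $k$ is Jacobson, a $k$-scheme of finite type whose image contains all closed points
surjects onto $\Spec k$.

(a) Isomorphisms preserve the ample canonical bundles, so the scheme $\mathrm{Isom}_k(X,Y)$ is of finite
type over $k$. Its image contains all closed points by Theorem~\ref{thm:birational}. So it has a point
over every $L$.

(b) Choose $m$ so that the $m$-canonical maps of both generic fibers are birational onto their images.
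After inverting a nonzero element of $k$, we may assume the following.
\begin{itemize}
\item The modules $\Gamma(X,\omega_X^m)$ and $\Gamma(Y,\omega_Y^m)$ are free and commute with base change.
\item There are closed subschemes $X'\subseteq\bP^a_k$ and $Y'\subseteq\bP^b_k$, flat over $k$, whose
fibers are the $m$-canonical images of the fibers of $X$ and $Y$.
\item All fibers are of general type, and their $m$-canonical maps are birational onto their images.
\end{itemize}
By Theorem~\ref{thm:birational}, the fibers of $X$ and $Y$ over each closed point are birational. A
birational map identifies the spaces of $m$-canonical forms. So $a=b$, and $X'$ and $Y'$ are projectively
equivalent over each closed point. Projective equivalences between $X'$ and $Y'$ form a $k$-scheme of
finite type. Hence one exists over the geometric generic point.
\end{proof}

Part (a) with $L=\bC$ is one direction of the statement about complex varieties in the introduction.
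For the other direction, spread out an isomorphism.

\section{Forgetting the filtration}\label{sec:unfiltered}

Here we use~\cite[Thm.~1.3]{antieau2}: if $R$ is a finitely generated algebra over a perfect field
$\kappa$ of characteristic $p$, then the natural map from the derived inverse limit of $R$ along
Frobenius to $\Infhat_{R/\kappa}$ is an equivalence.

\begin{theorem}\label{thm:unfiltered}
Let $K$ be a number field and let $k$ be obtained from $\Oscr_K$ by inverting a positive integer. Let
$X$ and $Y$ be smooth projective $k$-schemes with geometrically connected fibers. Suppose that
$\Infhat_{X/k}\simeq\Infhat_{Y/k}$ as derived commutative $k$-algebras.
\begin{enumerate}
\item[{\em (a)}] The Albanese varieties of $X_K$ and $Y_K$ are isogenous over $K$.
\item[{\em (b)}] Every irreducible Galois representation with infinite image has the same
Jordan--H\"older multiplicity in $\Hh^2(X_{\overline K},\overline{\bQ}_\ell(1))$ as in
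$\Hh^2(Y_{\overline K},\overline{\bQ}_\ell(1))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v$ be a prime of $k$ with residue field $\bF_p$. Such primes have density one. Since $\bF_p$ is a
perfect $k$-module, tensoring with it commutes with limits. Hence
$$\Infhat_{X/k}\otimes_k\bF_p\simeq\Infhat_{X_v/\bF_p}\simeq\lim_F\RG(X_v,\Oscr).$$
The $i$th cohomology of the right side is the largest subspace of $\Hh^i(X_v,\Oscr)$ on which $F$ is
bijective. Frobenius is a natural endomorphism of derived commutative $\bF_p$-algebras. So
$\Infhat_{X/k}$ determines the trace of $F$ on this subspace, which equals its trace on
$\Hh^i(X_v,\Oscr)$.

Let $a^i_v(X)$ be the trace of geometric Frobenius on $\Hh^i(X_{\overline K},\bQ_\ell)$, for
$p\neq\ell$. By~\cite{deligne,katz-messing}, it is an integer of absolute value at most $b_i(X)p^{i/2}$,
and it equals the trace of Frobenius on crystalline cohomology. For all but finitely many $v$,
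crystalline cohomology is torsion-free and $\Hh^i_{\mathrm{dR}}(X_v)\rightarrow\Hh^i(X_v,\Oscr)$ is
surjective. Frobenius kills the kernel of this map. Therefore $a^i_v(X)$ is congruent modulo $p$ to the
trace of $F$ on $\Hh^i(X_v,\Oscr)$, and we conclude that
$$a^i_v(X)\equiv a^i_v(Y)\pmod p.$$

For $i=1$ the difference is $O(\sqrt p)$, so it vanishes for large $p$. By Chebotarev's theorem, the two
representations on $\Hh^1$ have the same character. Faltings' semisimplicity and isogeny
theorems~\cite{faltings} now give (a).

For $i=2$ the numbers $(a^2_v(X)-a^2_v(Y))/p$ are integers of bounded size. Let $V$ and $V'$ be the
semisimplifications of the two representations in (b), and let $G$ be the Zariski closure of the image
of Galois in $\mathrm{GL}(V\oplus V')$. By Chebotarev's theorem, the regular function
$\mathrm{tr}_V-\mathrm{tr}_{V'}$ on $G$ takes only finitely many values. So it is a class function on the
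finite group $\pi_0G$, and hence a linear combination of irreducible characters of $\pi_0G$. Linear
independence of the irreducible characters of $G$ gives (b).
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{antieau1}
B.~Antieau, \emph{Filtrations and cohomology I: crystallization}, arXiv:2511.01567 (2025).

\bibitem{antieau2}
B.~Antieau, \emph{Filtrations and cohomology II: the Gauss--Manin connection}, arXiv preprint (2025).

\bibitem{bondal-orlov}
A.~Bondal and D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of
autoequivalences}, Compositio Math. \textbf{125} (2001), 327--344.

\bibitem{chi-yau}
C.-Y.~Chi and S.-T.~Yau, \emph{A geometric approach to problems in birational geometry}, Proc. Natl.
Acad. Sci. USA \textbf{105} (2008), 18696--18701.

\bibitem{cpsk}
E.~Cline, B.~Parshall, L.~Scott, and W.~van der Kallen, \emph{Rational and generic cohomology}, Invent.
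Math. \textbf{39} (1977), 143--163.

\bibitem{deligne}
P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{faltings}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math.
\textbf{73} (1983), 349--366.

\bibitem{iitaka-fujita}
S.~Iitaka and T.~Fujita, \emph{Cancellation theorem for algebraic varieties}, J. Fac. Sci. Univ. Tokyo
Sect. IA Math. \textbf{24} (1977), 123--127.

\bibitem{jantzen}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, second ed., Math. Surveys Monogr., vol.~107,
Amer. Math. Soc., 2003.

\bibitem{katz-messing}
N.~M.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite
fields}, Invent. Math. \textbf{23} (1974), 73--77.

\bibitem{mondal-reinecke}
S.~Mondal and E.~Reinecke, \emph{Unipotent homotopy theory of schemes}, arXiv preprint (2023).

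\bibitem{moore}
E.~H.~Moore, \emph{A two-fold generalization of Fermat's theorem}, Bull. Amer. Math. Soc. \textbf{2}
(1896), 189--199.

\bibitem{ogus}
A.~Ogus, \emph{Cohomology of the infinitesimal site}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8}
(1975), 295--318.

\bibitem{ogus-hodge}
A.~Ogus, \emph{Hodge cycles and crystalline cohomology}, in Hodge cycles, motives, and Shimura
varieties, Lecture Notes in Math., vol.~900, Springer, 1982, pp.~357--414.

\bibitem{petrov}
A.~Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen
operator}, arXiv:2302.11389 (2023).

\bibitem{quillen}
D.~Quillen, \emph{The spectrum of an equivariant cohomology ring. I}, Ann. of Math. (2) \textbf{94}
(1971), 549--572.

\bibitem{raksit}
A.~Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576
(2020).

\bibitem{sfb}
A.~Suslin, E.~M.~Friedlander, and C.~P.~Bendel, \emph{Infinitesimal $1$-parameter subgroups and
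cohomology}, J. Amer. Math. Soc. \textbf{10} (1997), 693--728.

\bibitem{todorov}
A.~N.~Todorov, \emph{A construction of surfaces with $p_g=1$, $q=0$ and $2\leq(K^2)\leq8$.
Counterexamples of the global Torelli theorem}, Invent. Math. \textbf{63} (1981), 287--304.

\bibitem{toen}
B.~To\"en, \emph{Champs affines}, Selecta Math. (N.S.) \textbf{12} (2006), 39--135.

\end{thebibliography}

\end{document}
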